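\documentclass[reqno]{amsart}
\usepackage{amssymb,mathrsfs,enumitem,hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\setlist[enumerate]{label={\normalfont(\roman*)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sB}{\mathscr{B}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\EAE}{\operatorname{EAE}}
\newcommand{\SC}{\operatorname{SC}}
\newcommand{\eae}{\operatorname{eae}}
\newcommand{\mat}[1]{\begin{bmatrix}#1\end{bmatrix}}

\begin{document}

\title[A direct construction of Schur couplings]{A direct construction of Schur
couplings for Fredholm operators on Banach spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

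\begin{abstract}
Operators which are Schur coupled (SC) are always equivalent after extension
(EAE), while the converse can fail, even for Fredholm operators. Ter Horst and
Laustsen discovered that, on two given Banach spaces, a single SC pair of
Fredholm operators of index~$k$ forces all EAE pairs of index~$k$ to be SC.

We give a short proof of their theorem. The four operators of the coupling are
written down by formulas which make its two defining equations automatic, and
one finite-rank correction supplies the required invertibility. The argument
treats all indices at once and uses only elementary Fredholm theory.
\end{abstract}

\maketitle

\section{Introduction}\label{S:intro}

\noindent
The coupling method of Bart, Gohberg and Kaashoek~\cite{BGK84} studies an
operator by relating it to a simpler one, which may act on a different space.
Two of the relations that grew out of this method are equivalence after
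extension and Schur coupling. Bart and Tsekanovski\u{\i} showed that the second
implies the first and raised the question of the converse~\cite{BT92b,BT94}.
The converse holds on Hilbert spaces~\cite{tHR13,T14}, for Fredholm operators
of index zero~\cite{BT92b,BGKR05} and for inessential
operators~\cite{tHMRRW18}, but Ter Horst, Messerschmidt, Ran and
Roelands~\cite{tHMRR19} found Fredholm operators for which it fails. Ter Horst
and Laustsen~\cite{tHL} then proved that, for Fredholm operators which are
equivalent after extension, the outcome is decided by the two spaces and the
index alone. Our purpose is to give a simpler proof of their result.

We first fix the notation, which follows~\cite{tHL}. Throughout, $\cX$
and~$\cY$ are Banach spaces, of any dimension, over the real or complex
field~$\K$. Operators are bounded and linear, $\sB(\cX,\cY)$ is the space of
operators from~$\cX$ to~$\cY$, and $\sB(\cX)=\sB(\cX,\cX)$. For
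$W\in\sB(\cX)$, put $\alpha(W)=\dim\ker W$ and $\beta(W)=\dim\cX/\ran W$. When
both numbers are finite, $W$ is a \emph{Fredholm operator} of \emph{index}
$\alpha(W)-\beta(W)$. The Fredholm operators of index~$k$ on~$\cX$ form the
set~$\Phi_k(\cX)$. Two operators $W_1$ and~$W_2$ are \emph{equivalent} if
$W_1=EW_2F$ for some isomorphisms $E$ and~$F$.

\begin{defn}
Operators $U\in\sB(\cX)$ and $V\in\sB(\cY)$ are called:
\begin{enumerate}
\item \emph{equivalent after extension} (EAE) if $U\oplus I_{\cX_0}$ is
equivalent to $V\oplus I_{\cY_0}$ for some Banach spaces $\cX_0$ and~$\cY_0$;
\item \emph{Schur coupled} (SC) if
\begin{equation}\label{eq:SC}
U=A-BD^{-1}C\qquad\text{and}\qquad V=D-CA^{-1}B
\end{equation}
for some $B\in\sB(\cY,\cX)$ and $C\in\sB(\cX,\cY)$ and some isomorphisms
$A\in\sB(\cX)$ and $D\in\sB(\cY)$.
\end{enumerate}
\end{defn}

The following facts are classical; see \cite{BT92b,BT94,BGKR05}. We recall
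their short proofs in Section~\ref{S:EAE}.

\begin{thm}[Bart and Tsekanovski\u{\i}]\label{T:BT}
Let $U\in\sB(\cX)$ and $V\in\sB(\cY)$.
\begin{enumerate}
\item\label{BT1} If $U$ and $V$ are SC, then they are EAE.
\item\label{BT2} Suppose that $U$ or $V$ is a Fredholm operator. Then they are
EAE precisely when $\alpha(U)=\alpha(V)$ and $\beta(U)=\beta(V)$.
\end{enumerate}
\end{thm}

For $k\in\Z$, let $\EAE_k(\cX,\cY)$ and $\SC_k(\cX,\cY)$ consist of the pairs
in $\Phi_k(\cX)\times\Phi_k(\cY)$ which are EAE and SC, respectively. Thus
$\SC_k(\cX,\cY)\subseteq\EAE_k(\cX,\cY)$. Write
$\mathbb{I}_\Phi(\cX)=\{k\in\Z:\Phi_k(\cX)\ne\emptyset\}$, and let
$\eae(\cX,\cY)$ be the least positive element of
$\mathbb{I}_\Phi(\cX)\cap\mathbb{I}_\Phi(\cY)$, or~$0$ if there is none. The
result that we shall prove is \cite[Theorem~1.6]{tHL}.

\begin{thm}[Ter Horst and Laustsen]\label{T:main}
The following statements hold for all Banach spaces $\cX$ and~$\cY$ and all
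$k\in\Z$.
\begin{enumerate}
\item\label{main1} The set $\EAE_k(\cX,\cY)$ is non-empty precisely when
$k\in\eae(\cX,\cY)\Z$.
\item\label{main2} For $k\in\eae(\cX,\cY)\Z$, the sets $\SC_k(\cX,\cY)$ and
$\EAE_k(\cX,\cY)$ are equal precisely when the former is non-empty.
\item\label{main3} For $k\notin\eae(\cX,\cY)\Z$, at least one of $\Phi_k(\cX)$
and $\Phi_k(\cY)$ is empty, and hence so are $\SC_k(\cX,\cY)$ and
$\EAE_k(\cX,\cY)$.
\end{enumerate}
\end{thm}

The difficulty lies in part~\ref{main2}. Ter Horst and Laustsen obtain it by
showing that every EAE pair of index~$k$ is SC as soon as some operator
$I_\cX-ST$, with $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$, has index~$k$. We
prove this criterion as well (Theorem~\ref{T:char}).

Our approach rests on one observation. Suppose that $P,Q\in\sB(\cY,\cX)$
satisfy $UP=QV$. Then, for \emph{every} $C\in\sB(\cX,\cY)$, the operators
\begin{equation}\label{eq:idea}
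A=U+QC\quad\text{and}\quad D=V+CP\qquad\text{satisfy}\qquad AP=QD.
\end{equation}
Calling this common product~$B$, we obtain both equations in~\eqref{eq:SC},
provided only that $A$ and~$D$ are invertible. We shall choose $P$, $Q$ and~$C$
so that $A$ and~$D$ have index zero. A finite-rank change in~$C$ then makes $A$
invertible, and the identity $AP=QD$ passes the invertibility on to~$D$.

\subsection*{Relation to earlier work}
The two previous proofs that we know of are both in \cite[Section~4]{tHL}. The
first quotes the case $k=0$ from~\cite{BT92b,BGKR05}. For $k\ne0$, it alters
$S$ and~$T$ until $\alpha(I_\cX-ST)=\alpha(U)$, using a perturbation lemma with
three cases and an isomorphism $\cY\cong\cY\oplus\K^{n|k|}$ taken
from~\cite{tHMR20}. It then constructs four automorphisms, two to align the
ranges and two to align the operators themselves. The second proof deduces the
result from \cite[Proposition~5.9]{tHMR20}, which builds on a description of
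the block matrices implementing EAE for relatively regular operators. The proof
below needs none of these steps. In particular, it never has to match the
kernel or range of $I_\cX-ST$ with that of~$U$, and it includes the case $k=0$.

Several of its ingredients have precedents. The criterion in terms of
$I_\cX-ST$ is due to~\cite{tHL}. An identity of the form $UP=QV$ occurs among
the consequences of EAE listed in \cite[Lemma~2.1]{tHMRRW18}. Our choice of $P$
and~$Q$ amounts to changing a chain map by a homotopy, and a corresponding free
parameter is present in \cite[Section~2]{tHMR20}. Lemma~\ref{L:perturb} is a
standard finite-rank perturbation argument, in a form reminiscent of Bass's
stable range condition~\cite{Bass}. Our contribution is to combine these
ingredients through~\eqref{eq:idea}.

\subsection*{Organization}
Section~\ref{S:EAE} collects the background and two short lemmas, and uses them
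to decide when $\EAE_k(\cX,\cY)$ is non-empty. In Section~\ref{S:SC} we
construct the coupling and complete the proof of Theorem~\ref{T:main}.

\section{Two lemmas and the indices of pairs which are EAE}\label{S:EAE}

\noindent
The goal of this section is the following description of the indices at which
EAE occurs; it is contained in \cite[Proposition~3.1]{tHL}.

\begin{prop}\label{P:EAE}
For all Banach spaces $\cX$ and $\cY$,
\[
\{k\in\Z:\EAE_k(\cX,\cY)\ne\emptyset\}
=\mathbb{I}_\Phi(\cX)\cap\mathbb{I}_\Phi(\cY)=\eae(\cX,\cY)\Z.
\]
\end{prop}

We take for granted the following textbook facts, which hold over either scalar
field; see for instance \cite[Chapter~XI]{GGK}.
\begin{itemize}
\item A Fredholm operator has complemented kernel and closed range. If it is
injective and has index zero, then it is an isomorphism.
\item A product of Fredholm operators is Fredholm, and its index is the sum of
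their indices.
\item The set $\Phi_k(\cX)$ is stable under finite-rank perturbations.
\item For each $W\in\Phi_k(\cX)$, there is $R\in\Phi_{-k}(\cX)$ such that
$WR-I_\cX$ has finite rank.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{T:BT}]
\ref{BT1}. If \eqref{eq:SC} holds, then
\[
\mat{I&B\\0&D}\mat{U&0\\0&I}\mat{I&0\\D^{-1}C&I}
=\mat{A&B\\C&D}
=\mat{A&0\\C&I}\mat{I&0\\0&V}\mat{I&A^{-1}B\\0&I}.
\]
The outer factors are invertible, so $U\oplus I_\cY$ is equivalent to
$V\oplus I_\cX$.

\ref{BT2}. Adjoining an identity operator and composing with isomorphisms
change neither $\alpha$ nor~$\beta$. Conversely, if $U$ and~$V$ have the same
finite values of $\alpha$ and~$\beta$, let $O\colon\K^\alpha\to\K^\beta$ be the
zero map. Then $U$ is equivalent to $O\oplus I_{\ran U}$ and $V$ to
$O\oplus I_{\ran V}$, so $U\oplus I_{\ran V}$ is equivalent to
$V\oplus I_{\ran U}$.
\end{proof}

For $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$, the operators $I_\cX+ST$ and
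$I_\cY+TS$ are SC, with $A=I_\cX$, $B=-S$, $C=T$ and $D=I_\cY$.
Theorem~\ref{T:BT} therefore gives the familiar equivalence
\begin{equation}\label{eq:swap}
I_\cX+ST\in\Phi_k(\cX)\quad\Longleftrightarrow\quad I_\cY+TS\in\Phi_k(\cY).
\end{equation}

Each of the next two lemmas involves an operator from~$\cY$ to~$\cX$.
Proposition~\ref{P:EAE} needs them only when this operator is an identity; the
general case is used in Section~\ref{S:SC}.

\begin{lem}\label{L:group}
For each $S\in\sB(\cY,\cX)$, the set
\[
G(S)=\{k\in\Z: I_\cX+ST\in\Phi_k(\cX)\text{ for some }T\in\sB(\cX,\cY)\}
\]
is a subgroup of~$\Z$.
\end{lem}

\begin{proof}
The set contains~$0$, and it is closed under addition because
\[ (I_\cX+ST_1)(I_\cX+ST_2)=I_\cX+S(T_1+T_2+T_1ST_2). \]
If $I_\cX+ST\in\Phi_k(\cX)$, take $R\in\Phi_{-k}(\cX)$ such that
$K=(I_\cX+ST)R-I_\cX$ has finite rank. Then
$I_\cX+S(-TR)=R-K\in\Phi_{-k}(\cX)$, so $-k\in G(S)$.
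\end{proof}

\begin{lem}\label{L:perturb}
Suppose that $W\in\Phi_k(\cX)$ and $Q\in\sB(\cY,\cX)$ satisfy
$\ran W+\ran Q=\cX$. Then $\alpha(W+QK)=\max\{k,0\}$ for some finite-rank
operator $K\in\sB(\cX,\cY)$.
\end{lem}

\begin{proof}
By hypothesis, $\cY$ has a subspace~$\cN$ of dimension~$\beta(W)$ which $Q$
maps bijectively onto a complement of $\ran W$. Let $K$ be a bounded projection
onto $\ker W$ followed by a linear map $\ker W\to\cN$ of rank
$\min\{\alpha(W),\beta(W)\}$. The choice of~$\cN$ gives
$\ker(W+QK)=\ker W\cap\ker K$, and this space has dimension
$\alpha(W)-\min\{\alpha(W),\beta(W)\}=\max\{k,0\}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:EAE}]
By Lemma~\ref{L:group}, $\mathbb{I}_\Phi(\cX)=G(I_\cX)$ and
$\mathbb{I}_\Phi(\cY)=G(I_\cY)$ are subgroups of~$\Z$. So is their
intersection, which is therefore generated by $\eae(\cX,\cY)$. If
$\EAE_k(\cX,\cY)\ne\emptyset$, then $k$ lies in this intersection by
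definition. Conversely, for $k$ in the intersection, Lemma~\ref{L:perturb},
applied on each space with $Q$ the identity, gives $U\in\Phi_k(\cX)$ and
$V\in\Phi_k(\cY)$ with $\alpha(U)=\alpha(V)=\max\{k,0\}$. Then also
$\beta(U)=\beta(V)$, so $U$ and~$V$ are EAE by Theorem~\ref{T:BT}\ref{BT2}.
\end{proof}

\section{Construction of the coupling and the proof of
Theorem~\ref{T:main}}\label{S:SC}

\noindent
We now turn to the characterization \cite[Theorem~4.1]{tHL}, which contains the
essential part of Theorem~\ref{T:main}.

\begin{thm}[Ter Horst and Laustsen]\label{T:char}
Given Banach spaces $\cX$ and~$\cY$ and $k\in\Z$, each of the following
statements implies the others.
\begin{enumerate}
\item\label{c1} $I_\cX-ST\in\Phi_k(\cX)$ for some $S\in\sB(\cY,\cX)$ and
$T\in\sB(\cX,\cY)$.
\item\label{c2} $I_\cY-TS\in\Phi_k(\cY)$ for some $S\in\sB(\cY,\cX)$ and
$T\in\sB(\cX,\cY)$.
\item\label{c3} $\SC_k(\cX,\cY)=\EAE_k(\cX,\cY)\ne\emptyset$.
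\item\label{c4} $\SC_k(\cX,\cY)\ne\emptyset$.
\end{enumerate}
\end{thm}

The work is done by the following proposition. Note that its hypothesis
involves the index~$-k$, which is there to cancel the index of $U$ and~$V$.

\begin{prop}\label{P:coupling}
Let $(U,V)\in\EAE_k(\cX,\cY)$, and suppose that $I_\cX+ST\in\Phi_{-k}(\cX)$ for
some $S\in\sB(\cY,\cX)$ and $T\in\sB(\cX,\cY)$. Then $U$ and~$V$ are SC.
\end{prop}

\begin{proof}
We have $\alpha(U)=\alpha(V)$ and $\beta(U)=\beta(V)$, so we can define
finite-rank operators $P_0,Q_0\in\sB(\cY,\cX)$ as follows: $P_0$ is a bounded
projection onto $\ker V$ followed by an isomorphism onto $\ker U$, and $Q_0$ is
the quotient map $\cY\to\cY/\ran V$ followed by an isomorphism onto a
complement of $\ran U$. Set
\[ P=P_0+SV\qquad\text{and}\qquad Q=Q_0+US. \]
Since $UP_0=0=Q_0V$, we have $UP=USV=QV$.

The operator $W=U+QT=U(I_\cX+ST)+Q_0T$ is Fredholm of index zero. The subspace
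$\ran W+\ran Q$ contains the range of $U=W-QT$, hence also that of $Q_0=Q-US$,
so it equals~$\cX$. By Lemma~\ref{L:perturb}, there is a finite-rank operator
$K\in\sB(\cX,\cY)$ such that $W+QK$ is injective, and thus an isomorphism. Set
\[ C=T+K,\qquad A=U+QC,\qquad D=V+CP,\qquad B=AP. \]
Then $A=W+QK$ is an isomorphism, and $B=UP+QCP=QV+QCP=QD$.

Next, $D=(I_\cY+TS)V+TP_0+KP$ is Fredholm of index zero by~\eqref{eq:swap}.
Suppose that $Dy=0$. Then we obtain in turn
\[ Py=A^{-1}QDy=0,\qquad Vy=Dy-CPy=0,\qquad P_0y=Py-SVy=0, \]
so $y=0$ because $P_0$ is injective on $\ker V$. Hence $D$ is an isomorphism.
Finally,
\[ A-BD^{-1}C=A-QC=U\qquad\text{and}\qquad D-CA^{-1}B=D-CP=V.\qedhere \]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:char}]
The equivalence of \ref{c1} and~\ref{c2} is~\eqref{eq:swap} with $-T$ in place
of~$T$, and \ref{c3} trivially implies~\ref{c4}.

\ref{c4}$\Rightarrow$\ref{c1}. If $U\in\Phi_k(\cX)$ satisfies~\eqref{eq:SC},
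then $I_\cX-(BD^{-1})(CA^{-1})=UA^{-1}\in\Phi_k(\cX)$.

\ref{c1}$\Rightarrow$\ref{c3}. The pair $(I_\cX-ST,I_\cY-TS)$ belongs to
$\SC_k(\cX,\cY)$, so this set is non-empty. Moreover $k\in G(S)$, so
$-k\in G(S)$ by Lemma~\ref{L:group}. Proposition~\ref{P:coupling} now gives
$\EAE_k(\cX,\cY)\subseteq\SC_k(\cX,\cY)$, and the opposite inclusion is
Theorem~\ref{T:BT}\ref{BT1}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Parts \ref{main1} and~\ref{main3} are immediate from Proposition~\ref{P:EAE}.
In part~\ref{main2}, the set $\EAE_k(\cX,\cY)$ is non-empty by~\ref{main1}, so
equality of the two sets forces $\SC_k(\cX,\cY)\ne\emptyset$. The converse is
the implication \ref{c4}$\Rightarrow$\ref{c3} of Theorem~\ref{T:char}.
\end{proof}

\begin{rem}
Two further known results come out of the argument.
\begin{enumerate}
\item For $k=0$, Proposition~\ref{P:coupling} applies with $S=0$ and $T=0$.
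Hence EAE and SC coincide for Fredholm operators of index
zero~\cite{BT92b,BGKR05}.
\item By Theorem~\ref{T:char}, the set $\{k\in\Z:\SC_k(\cX,\cY)\ne\emptyset\}$
is the union of the groups $G(S)$ for $S\in\sB(\cY,\cX)$. It is therefore
closed under multiplication by integers, which is
\cite[Lemma~5.1(iii)]{tHL}. Our argument does not decide whether it is always
closed under addition \cite[Question~5.5]{tHL}.
\end{enumerate}
\end{rem}

\end{document}
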